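\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\title[Two-generator groups of Heckoid type]
{Two-generator groups of Heckoid type and unknotting tunnels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{unknotting tunnel; Heckoid group; rank; Heegaard genus; one-relator group.}
\subjclass[2020]{Primary 57K32, Secondary 57K10, 57M05}

\begin{abstract}
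Let $M$ be a compact orientable irreducible $3$-manifold with incompressible
toral boundary, made into an orbifold by giving index $n\ge 2$ to a properly
embedded arc $e$. We prove that if the orbifold fundamental group is generated
by two elements, then $e$ is homotopic to an unknotting tunnel. The generators
are not assumed to be parabolic or elliptic. As applications, we characterise
tunnel number one links by the ranks of orbifold groups, and we show that rank
two implies Heegaard genus at most two for the manifolds underlying a large
class of Kleinian groups with torsion.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Boileau and Zimmermann \cite{BZm} showed that the $2$-bridge links are the only
links whose groups are generated by two meridians, and Adams \cite{Adams}
showed that their groups are the only torsion-free Kleinian groups of finite
covolume with two parabolic generators. When torsion is allowed, exactly one
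further family of non-free groups appears, the Heckoid groups. This was
announced by Agol \cite{Agol} and proved in \cite{AOPSY}. The parabolic
generating pairs of all these groups were listed by Aimi, Lee, Sakai and Sakuma
\cite{ALSS} (see also \cite{SS}). Recently Martin and Schillewaert \cite{MS}
treated two elliptic generators of even order.

These classifications depend on the nature of the generators. Killing their
squares produces a dihedral orbifold group, to which the orbifold theorem
applies. No such argument is available for an arbitrary pair of generators, and
to our knowledge it is still open whether a cusped hyperbolic $3$-manifold with
a two-generator group has tunnel number one (cf.\ \cite[Problem 1.73]{Kirby}).
Rank two does not imply Heegaard genus two for closed Seifert manifolds
\cite{BZi}, and rank and genus can differ for hyperbolic manifolds \cite{Li}.
The toroidal manifolds of rank two were studied in \cite{BW}.

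In this paper we consider arbitrary generating pairs for the following
generalisation of the Heckoid groups. Let $M$ be a compact connected orientable
irreducible $3$-manifold whose boundary is a non-empty union of incompressible
tori. Let $e$ be a properly embedded arc in $M$, with exterior $W$ and meridian
$m$. The arc is an {\it unknotting tunnel} if $W$ is a handlebody, and $M$ has
{\it tunnel number one} if it contains such an arc. Put
\[
G(e;n)=\pi_1(W)/\ncl{m^n}.
\]
This is the group of the orbifold with underlying space $M$ and singular set
$e$ of index $n$. For the lower tunnel of a $2$-bridge link it is a Heckoid
group of integral index. If $e$ is an unknotting tunnel, then $G(e;n)$ is
generated by two elements. Our main result goes in the opposite direction.

\begin{theorem}
\label{thm:main}
Suppose that $G(e;n)$ is generated by two elements for some integer $n\ge 2$.
Then $e$ is homotopic to an unknotting tunnel. In particular, $M$ has tunnel
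number one.
\end{theorem}

For links this gives a counterpart to the theorem of Boileau and Zimmermann.

\begin{corollary}
\label{cor:link}
A non-trivial non-split link in $S^3$ has tunnel number one if and only if
$G(e;2)$ is generated by two elements for some arc $e$ in its exterior.
\end{corollary}

For Kleinian groups it gives the following.

\begin{corollary}
\label{cor:kleinian}
Let $\Gamma$ be a Kleinian group generated by two elements, and let
$\mathcal{O}$ be a compact core of $\HH^3/\Gamma$. Suppose that some component
of the singular set of $\mathcal{O}$ is an arc with both ends on boundary
components of positive genus. Then the underlying manifold of $\mathcal{O}$,
with its boundary spheres capped off, has Heegaard genus at most two.
\end{corollary}

Theorem \ref{thm:main} falls short of a complete solution in two respects. The
case $n=1$, where $G(e;1)=\pi_1(M)$, is the open problem mentioned above, and
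we do not settle it. Also, we determine $e$ only up to homotopy, and we do not
know whether it must be isotopic to an unknotting tunnel. On the other hand, the
proof uses much less than the stated hypothesis. It gives a criterion for tunnel
number one in terms of homology with coefficients in a group algebra
(Theorem \ref{thm:homological}), and so reduces the case $n=1$ to a statement
about modules.

\medskip

The proof does not use the orbifold theorem. Choose a prime $p$ dividing $n$.
Linking numbers with the lifts of $e$ identify the mod $p$ cycle space of the
Cayley graph of $\pi_1(M)$ with the group algebra. From this we obtain a
one-relator presentation of $\pi_1(M)$ whose $2$-cell is dual to $e$ modulo
$p$. We then show that a peripheral plane covers each $2$-cell with multiplicity
at most one. This turns the congruence into an equality, so that $\partial M$ is
tiled by just two copies of the relator. A genus two Heegaard splitting can be
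built from such a tiling.

Several ideas are borrowed from the theory of one-relator groups.
Proposition \ref{prop:circle} is a mod $p$ version of work of Linton
\cite{Linton} on cyclic relation modules, and its proof is a tower argument in
the style of Howie \cite{Howie81}. Ordering the $2$-cells and counting corners
goes back to Duncan and Howie \cite{DH}, and underlies the stackings of Louder
and Wilton \cite{LW} and the work of Helfer and Wise \cite{HW}. We include
proofs of everything we need from this circle of ideas.

\medskip

Section \ref{sec:homology} states the homological criterion and deduces
Theorem \ref{thm:main} from it. Section \ref{sec:circle} produces the
one-relator presentation, and Section \ref{sec:tiling} describes the tilings of
the peripheral tori. The criterion is proved in Section \ref{sec:tunnel}, and
the corollaries in Section \ref{sec:application}.

\section{Homological description of Theorem \ref{thm:main}}
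\label{sec:homology}

Let $M$, $e$ and $W$ be as in the introduction. Put $G=\pi_1(M)$, and let
$k=\FF_p$ for a prime $p$. We use the following standard facts.

\begin{enumerate}
\item[(G1)] $G$ is {\it locally indicable}, i.e., each non-trivial finitely
generated subgroup maps onto $\ZZ$ \cite{Howie82}. A locally indicable group is
left-orderable \cite{BH}. Hence its group algebra has no zero divisors, and only
scalar multiples of group elements have left inverses.
\item[(G2)] $G$ is residually finite \cite{Hempel}. Hence a surjective
endomorphism of $(kG)^s$ is injective. (If $AB=1$ for square matrices over $kG$,
then $BA=1$ over the algebra of each finite quotient of $G$, and so over $kG$.)
\item[(G3)] $M$ is aspherical, and is homotopy equivalent to a finite
$2$-complex of Euler characteristic $0$.
\end{enumerate}

Let $\tilde M$ be the universal cover of $M$. We call the components of
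$\partial\tilde M$ {\it planes}, and orient them as the boundary of $\tilde M$.
The stabiliser $P_x$ of a plane $x$ is isomorphic to $\ZZ^2$. Homotopies of arcs
keep the endpoints in $\partial M$. Thus two arcs are homotopic if they have
lifts joining the same planes.

Fix an oriented lift $\tilde e$ of $e$, and let $\tilde W\subset\tilde M$ be the
preimage of $W$. A $1$-cycle $\gamma$ in $\tilde W$ bounds a $2$-chain $\xi$ in
$\tilde M$, and we define its linking numbers by
\[
\lk(\gamma)=\sum_{g\in G}(\xi\cdot g\tilde e)\,g .
\]
Since $\tilde M$ is contractible, excision shows that
$\lk\colon H_1(\tilde W;k)\to kG$ is an isomorphism of $kG$-modules.

Let $F$ be the free group on $a,b$, regarded as the fundamental group of a rose
with two petals. Consider a map from the rose to $W$ for which the composition
$F\to\pi_1(W)\to G$ is onto. It lifts to an equivariant map $j\colon Y\to\tilde W$,
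where $Y$ is the Cayley graph of $G$ with respect to $a,b$.

\begin{theorem}
\label{thm:homological}
The arc $e$ is homotopic to an unknotting tunnel, provided that, for some such
map and some prime $p$, the homomorphism
$j_*\colon H_1(Y;\FF_p)\to H_1(\tilde W;\FF_p)$ is surjective.
\end{theorem}

Conversely, an unknotting tunnel satisfies this condition, because $W$ then
deformation retracts to a rose with two petals.

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:homological}]
Lift a generating pair of $G(e;n)$ to $\pi_1(W)$. This gives a map from the rose
to $W$ such that $F\to G(e;n)$ is onto. Then $\pi_1(Y)$, the kernel of $F\to G$,
maps onto the kernel $K$ of $G(e;n)\to G$. Now $K$ is the quotient of
$\pi_1(\tilde W)$ by the $n$-th powers of the meridians of the lifts of $e$. If
$p$ divides $n$, the surjection $\pi_1(\tilde W)\to H_1(\tilde W;\FF_p)$
therefore factors through $K$. Hence $j_*$ is onto.
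\end{proof}

By a {\it $G$-graph} we mean a regular connected covering of a finite graph with
covering group $G$.

\begin{lemma}
\label{lem:rank}
Let $Y'$ be a $G$-graph with $\chi(Y'/G)=-1$. Then any surjective homomorphism
$H_1(Y';k)\to kG$ of $kG$-modules is an isomorphism.
\end{lemma}

\begin{proof}
Compare the exact sequence $0\to H_1(Y';k)\to C_1(Y';k)\to C_0(Y';k)\to k\to 0$
with the free resolution of $k$ given by (G3). Schanuel's lemma shows that
$H_1(Y';k)\oplus(kG)^s\cong(kG)^{s+1}$ for some $s$. The given surjection thus
induces a surjective endomorphism of $(kG)^{s+1}$, which is injective by (G2).
\end{proof}

\section{Embedded circles and one-relator complexes}
\label{sec:circle}

The aim of this section is the following proposition.

\begin{proposition}
\label{prop:circle}
Let $Y'$ be a $G$-graph such that $H_1(Y';k)\cong kG$.
\begin{enumerate}
\item[(1)] The module $H_1(Y';k)$ is generated by an embedded circle.
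\item[(2)] If $c$ is any embedded circle generating it, then the complex
obtained by attaching a disc to $Y'$ along $gc$ for each $g\in G$ is
contractible.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of (1)]
Let $\rho$ be a generator. Its support is a finite graph without vertices of
valence one, and so contains an embedded circle $c$. Write $c=\xi\rho$ with
$0\ne\xi\in kG$. We show that $\xi$ is a scalar.

Since $C_1(Y';k)$ is a free module, a non-zero coordinate $\alpha\in kG$ of
$\rho$ satisfies $\supp(\xi\alpha)\subset\supp\alpha$. Let $H$ be the subgroup
generated by $\supp\xi$. By restricting $\alpha$ to a coset $Hg$ and multiplying
by $g^{-1}$ on the right, we may assume that $0\ne\alpha\in kH$. Suppose
$H\ne 1$, and choose an epimorphism $\varphi\colon H\to\ZZ$. As $kH$ has no zero
divisors, the largest value of $\varphi$ on $\supp(\xi\alpha)$ is the sum of its
largest values on $\supp\xi$ and on $\supp\alpha$. The same holds for the
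smallest values. The inclusion of supports therefore forces $\varphi$ to vanish
on $\supp\xi$, a contradiction. So $H=1$.
\end{proof}

Suppose that a left-ordered group $H$ acts freely on a $2$-complex whose closed
$2$-cells are embedded discs forming a single orbit $\{gD\}_{g\in H}$. From now
on, {\it cell} means closed $2$-cell. We order the cells by means of the order
of $H$. This order is $H$-invariant, and each edge or vertex lies in only
finitely many cells. We say that an edge or vertex is {\it born} at the lowest
cell containing it, and {\it dies} at the highest one.

\begin{lemma}
\label{lem:extreme}
At each cell some edge is born and some edge dies. Consequently, if $\xi$ is a
non-zero finite $2$-chain, then $\supp\partial\xi$ contains an edge born at the
highest cell of $\xi$, and an edge dying at the lowest cell of $\xi$.
\end{lemma}

\begin{proof}
An edge of $D$ is born at some cell, and the cells form one orbit. So some edge
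is born at each cell. An edge born at the highest cell of $\xi$ lies in no other
cell of $\xi$, and that cell runs over it exactly once. The argument for dying
edges is the same.
\end{proof}

If $H$ is locally indicable and $\varphi\colon H\to\ZZ$ is a homomorphism, then
$H$ has a left order such that $\varphi(g)<\varphi(h)$ implies $g<h$. We say
that such an order {\it refines} $\varphi$, and call $\varphi(g)$ the
{\it level} of $gD$.

\begin{proof}[Proof of Proposition \ref{prop:circle}(2)]
Since $kG$ has no zero divisors, the circles $gc$ form a $k$-basis of
$H_1(Y';k)$. So the complex has trivial $H_1$ and $H_2$ with coefficients in
$k$, and therefore has no non-zero integral $2$-cycle. It remains to show that
it is simply connected. This follows from the next claim.

\smallskip
{\it Claim. Let a locally indicable group $H$ act freely on a connected
$2$-complex $Z$ whose cells are embedded discs forming a single orbit
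$\{gD\}$. If $H_1(Z;k)=0$, then $Z$ is simply connected.}
\smallskip

We argue by induction on the size of the finite set
$E=\{g\in H\mid gD\cap D\ne\emptyset\}$. The group $\pi_1(Z)$ is the free
product of a free group and the fundamental groups of the components of
$\bigcup_g gD$. The free factor is trivial, and these components have trivial
$H_1$ with coefficients in $k$. They are all translates of one another. So we
may replace $Z$ by the component containing $D$, and $H$ by its stabiliser,
which is generated by $E$.

If $E=\{1\}$, then $Z=D$. Otherwise choose an epimorphism
$\varphi\colon H\to\ZZ$ and an order refining it. Let $Z_{[s,t]}$ be the union
of the cells with level in $[s,t]$. A $1$-cycle in $Z_{[s,t]}$ bounds a finite
chain $\xi$ in $Z$. By Lemma \ref{lem:extreme}, some edge of $Z_{[s,t]}$ is born
at the highest cell of $\xi$, so that cell has level at most $t$. Similarly the
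lowest cell of $\xi$ has level at least $s$. Hence $H_1(Z_{[s,t]};k)=0$.

Consider the component of $Z_{[0,0]}$ containing $D$, with the action of its
stabiliser in $\ker\varphi$. The corresponding set $E\cap\ker\varphi$ is smaller
than $E$. By induction this component is simply connected, and so is every
component of every $Z_{[t,t]}$.

If the components of $Z_{[s,t]}$ are simply connected, then by van Kampen's
theorem those of $Z_{[s,t+1]}=Z_{[s,t]}\cup Z_{[t+1,t+1]}$ have free fundamental
groups. These groups are trivial, because $H_1(Z_{[s,t+1]};k)=0$. Thus the
components of all $Z_{[s,t]}$ are simply connected. Every loop in $Z$ lies in
one of them, and the claim follows.
\end{proof}

\section{Tilings of the peripheral tori}
\label{sec:tiling}

In this section $X$ is a contractible complex obtained from the Cayley graph $Y$
by attaching cells $gD$ $(g\in G)$ along the translates of an embedded circle.
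Thus $X/G$ is the complex of a presentation $G=\langle a,b\mid w\rangle$. Both
letters occur in $w$, because $G$ contains $\ZZ^2$. So $X$ is the union of its
cells. Chains now have integer coefficients, and may be infinite.

Let $P=P_x$ be the stabiliser of a plane. There is a homomorphism
$\varphi\colon G\to\ZZ$ which is non-trivial on $P$, since the kernel of
$H_1(\partial M;\QQ)\to H_1(M;\QQ)$ is isotropic. Fix an order refining
$\varphi$. The complex $X/P$ is homotopy equivalent to a torus, so its group of
finite $2$-cycles is infinite cyclic. A generator lifts to a $P$-invariant cycle
\[
f=\sum_{g\in G}f(g)\,gD ,
\]
whose support consists of finitely many $P$-orbits of cells.

\begin{proposition}
\label{prop:tiling}
All coefficients of $f$ lie in $\{0,\pm1\}$. Moreover, there are an oriented
torus, tiled with one face for each $P$-orbit of cells in $\supp f$, and a
homotopy equivalence from it to $X/P$, which maps each open face
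homeomorphically onto the corresponding open $2$-cell with degree $f(g)$.
\end{proposition}

A {\it cut} is a subset $L\subset G$ such that $h<g\in L$ implies $h\in L$. Put
\[
X_L=\bigcup_{g\in L}gD,\qquad X^L=\bigcup_{g\notin L}gD,\qquad
Y_L=X_L\cap X^L,\qquad f_L=\sum_{g\in L}f(g)\,gD .
\]
Since $\partial f=0$, the $1$-cycle $\partial f_L$ is supported in the graph
$Y_L$.

\begin{lemma}
\label{lem:forest}
For each cut $L$, the graph $Y_L$ is a forest.
\end{lemma}

\begin{proof}
A circle in $Y_L$ would bound a non-zero finite chain $\xi$. By
Lemma \ref{lem:extreme}, an edge of $X_L$ is born at the highest cell of $\xi$,
so that cell belongs to $L$. Likewise an edge of $X^L$ dies at the lowest cell
of $\xi$, so that cell does not belong to $L$. This is impossible for a cut.
\end{proof}

By a {\it line} we mean the $1$-chain given by an oriented embedded bi-infinite
edge path. The next lemma is the heart of the proof.

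\begin{lemma}
\label{lem:line}
Suppose $f(g_0)\ne0$, and put $L=\{g\le g_0\}$ and $L'=\{g<g_0\}$. There is a
subcomplex $X_2\supset g_0D\cup Y_L\cup Y_{L'}$ of $X$ with the following
property. If $Z$ is the component of $X_2$ containing $g_0D$, then the parts of
$\partial f_L$ and of $\partial f_{L'}$ lying in $Z$ are both lines.
\end{lemma}

\begin{proof}
Choose a basis $\lambda,\mu$ of $P$ with $\varphi(\lambda)=0$, $\varphi(\mu)>0$
and $\lambda g_0>g_0$. In any bounded range of levels, $\supp f$ consists of
finitely many $\langle\lambda\rangle$-orbits.

\smallskip
{\it Step 1. A tree.}
Consider the $\lambda$-invariant cuts
\[
L_1=\{g\mid g<\lambda^ig_0\ \text{for all } i\},\qquad
L_2=\{g\mid g<\lambda^ig_0\ \text{for some } i\}.
\]
Then $L_1\subset L'\subset L\subset L_2$. All elements with
$\varphi(g)<\varphi(g_0)$ lie in $L_1$, and no element with
$\varphi(g)>\varphi(g_0)$ lies in $L_2$. If $g\in L_2-L_1$, then
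$\lambda^ig_0\le g<\lambda^{i+1}g_0$ for some $i$. Hence
\begin{equation}
\label{eq:slab}
\lambda^ig\in L'\ \text{ for } i\ll0,\qquad
\lambda^ig\notin L\ \text{ for } i\gg0\qquad(g\in L_2-L_1).
\end{equation}

Put $X_1=X_{L_1}$, $X_2=X^{L_1}\cap X_{L_2}$ and $X_3=X^{L_2}$. Then $X_2$
contains $g_0D$, $Y_L$ and $Y_{L'}$, and we have
\[
X_1\cap X_2=Y_{L_1},\qquad X_1\cup X_2=X_{L_2},\qquad
X_{L_2}\cap X_3=X_2\cap X_3=Y_{L_2}.
\]
So $X$ is homotopy equivalent to the space formed from the disjoint union of the
$X_i$ by joining $X_i$ to $X_{i+1}$ with $Y_{L_i}\times[0,1]$ for $i=1,2$. Let
$\Theta$ be the graph whose vertices are the components of the $X_i$ and whose
edges are the components of the $Y_{L_i}$, directed from $X_i$ to $X_{i+1}$.
Since $X$ is simply connected, $\Theta$ is a tree.

\smallskip
{\it Step 2. A flow on the tree.}
For a component $T$ of $Y_{L_i}$, let $c_T$ be the part of $\partial f_{L_i}$ in
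$T$. Cells sharing an edge have levels at bounded distance. So
$\partial f_{L_i}$ is supported on finitely many $\langle\lambda\rangle$-orbits
of edges. If no non-trivial power of $\lambda$ preserves $T$, then $c_T$ is a
finite cycle in a tree, and vanishes. It follows that $c_T\ne0$ for only
finitely many $T$, and that some $\lambda^d$ with $d>0$ preserves all of these.
For such a $T$, the cycle $c_T$ descends to a finite cycle in
$T/\langle\lambda^d\rangle$. Hence $c_T$ is an integer multiple $n_T$ of the
oriented axis of $\lambda^d$ in the tree $T$, and it represents $n_T$ in
$H_1(X/\langle\lambda^d\rangle)=\ZZ$. Put $n_T=0$ for the other $T$.

For a component $V$ of $X_1$, $X_2$ or $X_3$, let $f_V$ be the part of $f$ on
those cells $gD\subset V$ with $g$ in $L_1$, $L_2-L_1$ or $G-L_2$, respectively.
Then $\partial f_V$ is the sum of the $c_T$ over the edges of $\Theta$ leaving
$V$, minus the sum over the edges entering $V$. Suppose that one of these $c_T$
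is non-zero, so that $\lambda^d$ preserves $V$. If the levels of the cells of
$f_V$ are bounded, then $f_V$ is finite modulo $\lambda^d$. In that case the
corresponding signed sum of the $n_T$ is zero.

To deal with unbounded levels, take a cellular homotopy equivalence from the
square torus with sides $\lambda,\mu$ to $X/P$. It lifts to a map $\RR^2\to X$,
which carries the sum of all squares to $\pm f$. A half-plane lying far enough
in the direction of $\mu^{-1}$ has connected image in $X_1$, and the image of
its chain agrees with $\pm f$ at all sufficiently low levels. So all
sufficiently low cells of $\supp f$ lie in one component $V_-$ of $X_1$.
Moreover, $f_{V_-}$ differs from the image of the half-plane, up to sign, by a
chain which is finite modulo $\lambda^d$. The boundary of the half-plane gives a
generator of $H_1(X/\langle\lambda^d\rangle)$. Hence the signed sum of the $n_T$
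at $V_-$ is $\pm1$. The same argument gives a component $V_+$ of $X_3$ for the
high levels.

Thus the $n_T$ form a finitely supported flow on the tree $\Theta$, with one
source and one sink, both of strength one. So $n_T=\pm1$ on the path from $V_-$
to $V_+$, and $n_T=0$ elsewhere.

\smallskip
{\it Step 3. The component $Z$.}
The chain $f_Z$ is non-zero, since $f(g_0)\ne 0$. It is either finite, or
invariant and finite modulo a non-trivial power of $\lambda$. Neither $X$ nor
its quotient by an infinite cyclic group has a non-zero finite $2$-cycle. So
$\partial f_Z\ne0$, and $Z$ is an interior vertex of the path from $V_-$ to
$V_+$. Let $c_1$ and $c_2$ be the parts in $Z$ of $\partial f_{L_1}$ and
$\partial f_{L_2}$. By Step 2, each is a sum of disjoint oriented axes of
$\lambda^d$, with signs, and the total number of axes in $c_1$ and $c_2$
together is exactly two.

Let $c$ be the part of $\partial f_L$ in $Z$. It is obtained from $c_1$ by
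adding the boundaries of those terms of $f_Z$ which are indexed by elements of
$L$. Adding the boundaries of all terms of $f_Z$ gives $c_2$. By
\eqref{eq:slab}, $c$ therefore agrees with $c_1$ far out in the direction of
$\lambda$, and with $c_2$ far out in the direction of $\lambda^{-1}$. So,
outside a finite set, $c$ consists of exactly two disjoint rays, each with
coefficient $\pm1$.

Now $c$ is a cycle in the forest $Y_L$. Hence the two rays lie in the same
component, one directed inwards and the other outwards. Subtracting the line
which joins their ends leaves a finite cycle in a forest, that is, zero. So $c$
is a line. The proof for $L'$ is identical.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tiling}]
For a cell $g_0D$ of $\supp f$, let $c$ and $c'$ be the lines of
Lemma \ref{lem:line} for $L$ and $L'$. Then
\[
c-c'=f(g_0)\,\partial(g_0D).
\]
An edge born at $g_0D$ does not lie in $Y_{L'}$, so its coefficient in $c$ is
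$\pm f(g_0)$. Hence $f(g_0)=\pm1$.

Fix an edge $\varepsilon$, and list in increasing order the cells of $\supp f$
containing it. Each contributes $\pm1$ to the coefficient of $\varepsilon$ in
$\partial f=0$. Each partial sum of these contributions is the coefficient of
$\varepsilon$ in a line, and so lies in $\{0,\pm1\}$. Therefore the first
contribution cancels the second, the third cancels the fourth, and so on. Take a
copy of each cell $gD$ of $\supp f$, oriented by $f(g)$, and glue these copies
along their edges according to this pairing. The result is an oriented surface
$\Pi$, with a free cocompact action of $P$ and an equivariant map $\Pi\to X$
which realises $f$.

Call an edge of a face {\it upper} or {\it lower} according as the face on its
other side is higher or lower. Call a corner {\it extreme} if its two edges are
of the same kind. We count the corners in two ways.

\smallskip
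{\it Each face has exactly two non-extreme corners.}
An edge born at $g_0D$ is upper, and an edge dying there is lower, so both kinds
occur. There is one orbit of vertices and there are two orbits of edges in $X$.
Hence exactly one vertex and exactly two edges are born at $g_0D$. The two edges
of $g_0D$ at that vertex are born at $g_0D$, so they are the two edges in
question. The remaining edges of $g_0D$ thus form a path, which lies in the
forest $Y_{L'}$. The lower edges of $g_0D$ are precisely its edges in $c'$. A
line and a path in a forest have connected intersection. So the lower edges form
a single arc, as required.

\smallskip
{\it Each vertex of $\Pi$ has exactly two extreme corners.}
The faces around the vertex form a cyclic sequence of distinct cells, and the
extreme corners are the local maxima and minima of this sequence. Suppose there
are at least two local minima, and let $g_0D$ be the highest of them. Then the
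cut $L=\{g\le g_0\}$ separates at least four pairs of consecutive faces. The
edge along which such a pair is glued has non-zero coefficient in
$\partial f_L$. Different pairs give different edges of $X$, because at most one
of the pairs glued along a given edge is separated by $L$. These four edges of
$Y_L$ have a common vertex, which lies in $g_0D$. So they all belong to the line
$c$, which is impossible.

\smallskip
Let a component of $\Pi/P$ have $n_0$ vertices, $n_1$ edges and $n_2$ faces. It
has $2n_1$ corners, so $2n_1=2n_0+2n_2$, and it is a torus. It maps to a
non-zero $2$-cycle of $X/P$, which is a multiple of the generator and so
involves every orbit of $\supp f$. Hence there is only one component. The map
$\Pi/P\to X/P$ then has degree $\pm1$, and is a homotopy equivalence.
\end{proof}

\section{Construction of the unknotting tunnel}
\label{sec:tunnel}

We now prove Theorem \ref{thm:homological}. By hypothesis and
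Lemma \ref{lem:rank}, the map $\lk\circ j_*\colon H_1(Y;k)\to kG$ is an
isomorphism. By Proposition \ref{prop:circle}, its source is generated by an
embedded circle $c$, and attaching cells $gD$ along the circles $gc$ gives a
contractible complex $X$. Let $w\in F$ be a cyclically reduced word read along
$c$. Extend $j$ to an equivariant map $X\to\tilde M$ with image in the interior.
It induces a homotopy equivalence $X/H\to\tilde M/H$ for each subgroup $H$ of
$G$.

\medskip
{\it Step 1. The boundary is tiled by two faces.}
The element $\lk(j(c))$ generates $kG$ as a left module, so by (G1) it is a
non-zero scalar multiple of a group element. After replacing $c$ by a translate,
there is $u\in k-\{0\}$ such that
\begin{equation}
\label{eq:dual}
j(D)\cdot\tilde e\equiv u,\qquad j(gD)\cdot\tilde e\equiv 0\quad(g\ne1)
\pmod p .
\end{equation}

For each plane $x$, let $f_x$ be the cycle of Section \ref{sec:tiling} for
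$P_x$, with its sign chosen so that it corresponds under $j$ to the oriented
torus $x/P_x\subset\tilde M/P_x$. Then $f_{gx}(gh)=f_x(h)$. Let $x_0$ and $x_1$
be the planes containing the initial and terminal points of $\tilde e$.

In $\tilde M/P_x$, compute the intersection number of the class of $x/P_x$ with
the image of $\tilde e$. On the one hand, it is the algebraic number of
endpoints of $\tilde e$ on $x$. On the other hand, it is
$\sum_g f_x(g)\,(j(gD)\cdot\tilde e)$, which is congruent to $uf_x(1)$ by
\eqref{eq:dual}. By Proposition \ref{prop:tiling}, $f_x(1)\in\{0,\pm1\}$.
Therefore $f_x(1)=0$ for $x\notin\{x_0,x_1\}$. If $x_0=x_1$, then $f_x(1)=0$ for
all $x$, and so all $f_x$ vanish, which is absurd. Thus $x_0\ne x_1$, and
$f_{x_0}(1)$ and $f_{x_1}(1)$ are both $\pm1$. Their sum is the coefficient of
the $2$-cell of $X/G$ in the cycle corresponding to $[\partial M]=0\in H_2(M)$.
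Hence they have opposite signs.

Choose one plane $x$ over each component of $\partial M$. Let $\Sigma$ be the
disjoint union of the corresponding tiled tori of Proposition \ref{prop:tiling},
and $\sigma\colon\Sigma\to X/G$ the resulting map. Its composition with
$X/G\to M$ is homotopic to an orientation-preserving homeomorphism
$\Sigma\to\partial M$. The faces of $\Sigma$ correspond to the cosets $P_xg$
with $f_x(g)\ne0$, that is, to the planes $y=g^{-1}x$ with $f_y(1)\ne0$. So
$\Sigma$ has exactly two faces, and they are mapped to the $2$-cell of $X/G$
with opposite degrees.

\medskip
{\it Step 2. A manifold of tunnel number one.}
Let $\delta$ be a small disc in the open $2$-cell of $X/G$. Its preimage in
$\Sigma$ consists of two discs. Attach the $1$-handle $\delta\times[0,1]$ to
$\Sigma\times[0,1]$ along the copies of these discs in $\Sigma\times\{1\}$,
using $\sigma$ to identify them with $\delta$. The result $C$ is orientable,
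because the two degrees are opposite. It is connected, because every component
of $\Sigma$ contains a face. Its boundary is the union of $\Sigma\times\{0\}$
and a closed surface $S$ of genus two.

Extend $\sigma$ to $\kappa\colon C\to X/G$ by the projections
$\Sigma\times[0,1]\to\Sigma$ and $\delta\times[0,1]\to\delta$. Then $\kappa(S)$
lies in $(X/G)-\interior\delta$, which deformation retracts to the rose.

Any map from a closed orientable surface to a graph extends over some handlebody
bounded by the surface (cf.\ \cite{Jaco}). Indeed, the preimages of the
midpoints of the edges form a system of disjoint simple loops, whose
complementary regions have inessential image. So there is a pants decomposition
whose loops all have null-homotopic image, and the map extends over the
handlebody in which these loops bound discs.

Attach such a handlebody $V$ to $C$ along $S$, and extend $\kappa$ over $V$ with
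values in $(X/G)-\interior\delta$. The manifold $M'=C\cup V$ has an unknotting
tunnel $\tau'$, namely the core of the $1$-handle prolonged vertically to
$\Sigma\times\{0\}$. Its meridian is $m'=\partial\delta\times\{1/2\}$, and
\[
\pi_1(M')=\pi_1(V)/\ncl{m'} .
\]
With suitable base points, $\kappa_*\colon\pi_1(V)\to F$ sends $m'$ to
$w^{\pm1}$.

Compose $\kappa$ with $X/G\to M$, and use the homotopy from Step 1 on a collar
of the boundary. We obtain a map $\kappa'\colon M'\to M$ which restricts to a
homeomorphism $\partial M'\to\partial M$. It has degree $\pm1$, and so is
surjective on fundamental groups.

\medskip
{\it Step 3. The map $\kappa'$ is injective on fundamental groups.}
Let $F'=\kappa_*(\pi_1(V))\subset F$. This group maps onto $G$, so it is not
cyclic. Hence it is free of rank two, and $\kappa_*\colon\pi_1(V)\to F'$ is an
isomorphism. It suffices to show that the kernel of $F'\to G$ is the normal
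closure of $w$ in $F'$.

Represent $F'$ by a finite based graph immersed in the rose, and let $Y'$ be its
covering with group $G$. There is an equivariant immersion $Y'\to Y$. Since $w$
lies in $F'$ and is trivial in $G$, it is read along a loop $c'$ in $Y'$ which
maps to a translate of $c$. The loop $c'$ is embedded, because $c$ is. The map
$H_1(Y';k)\to H_1(Y;k)\cong kG$ sends $c'$ to a generator. By
Lemma \ref{lem:rank} it is an isomorphism, and so $c'$ generates $H_1(Y';k)$. By
Proposition \ref{prop:circle}(2), attaching discs along the translates of $c'$
makes $Y'$ simply connected. This is the required statement.

\medskip
{\it Step 4. Conclusion.}
The boundary of $M'$ is incompressible, because that of $M$ is. The group
$\pi_1(M')\cong G$ is non-cyclic and freely indecomposable, so $M'$ is
irreducible by the prime decomposition theorem and the Poincar\'e conjecture.

By Waldhausen's theorem \cite[Theorem 6.1]{Waldhausen}, a $\pi_1$-injective map
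of pairs between irreducible, boundary-irreducible, compact orientable
$3$-manifolds with non-empty boundary is homotopic, as a map of pairs, either to
a covering or to a map into the boundary. As $\kappa'$ has degree $\pm1$, it is
homotopic to a homeomorphism. The image $\tau$ of $\tau'$ under this
homeomorphism is an unknotting tunnel of $M$.

Finally, consider a lift of $\tau'$ whose $1$-handle is mapped into the cell
$D$. Its ends lie on the lifts of $\Sigma$ corresponding to the two planes $y$
with $f_y(1)\ne0$. So a lift of $\tau$ joins $x_0$ and $x_1$, and $\tau$ is
homotopic to $e$. This proves Theorem \ref{thm:homological}, and with it
Theorem \ref{thm:main}.
\qed

\section{Applications to links and to Kleinian groups}
\label{sec:application}

\begin{proof}[Proof of Corollary \ref{cor:link}]
The exterior of a non-trivial non-split link is irreducible and has
incompressible boundary. If $e$ is an unknotting tunnel, then $G(e;2)$ is a
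quotient of a free group of rank two. The converse is Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:kleinian}]
Let $M$ be the capped-off underlying manifold, $e$ the singular arc, and $n$ its
index. Killing the meridians of all other singular edges and circles gives an
epimorphism from $\Gamma$ onto $\pi_1(W)/\ncl{m^n}$, where $W$ is the exterior
of $e$ in $M$. So this group and $\pi_1(M)$ are generated by two elements.

Suppose first that $\pi_1(M)$ is cyclic or a non-trivial free product. By the
theorems of Grushko and Kneser and by geometrisation, $M$ is a connected sum or
boundary connected sum of at most two manifolds, each a solid torus, a lens
space or $S^2\times S^1$. Its Heegaard genus is then at most two.

Otherwise $M$ is irreducible and its boundary is incompressible. If a boundary
component had genus at least two, then $\chi(M)<0$. This would force
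$H_1(M)\cong\ZZ^2$ and $H_2(M)=0$, and $\pi_1(M)$ would be free by Stallings'
theorem \cite{Stallings}. So $\partial M$ consists of tori, and
Theorem \ref{thm:main} applies.
\end{proof}

We end by returning to $2$-bridge links. Their unknotting tunnels were
classified by Adams and Reid \cite{AR} for two components, and by Kobayashi
\cite{Kobayashi} for knots. Combining these classifications with
Theorem \ref{thm:main} gives the following. In contrast with the
characterisation of the Heckoid groups in \cite{AOPSY}, it makes no assumption
on the generators.

\begin{corollary}
Let $e$ be an arc in the exterior of a hyperbolic $2$-bridge link, and suppose
that $G(e;n)$ is generated by two elements for some $n\ge2$.
\begin{enumerate}
\item[(1)] If the link has two components, then $e$ is homotopic to the upper or
the lower tunnel.
\item[(2)] If the link is a knot, then $e$ is homotopic to the upper tunnel, the
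lower tunnel, or one of their four dual tunnels.
\end{enumerate}
\end{corollary}

\end{document}
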